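\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cvt}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mf}{\mathcal{M}_f}
\newcommand{\Mfhat}{\widehat{\mathcal{M}}_f}
\newcommand{\Cx}{\mathcal{C}_x}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\title[The Completion of the Manifold of Metrics: A Short Proof]{A Short Proof of
  Clarke's Completion Theorem for the Manifold of Riemannian Metrics}
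\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Clarke identified the $L^2$ completion of the space of smooth
  Riemannian metrics on a closed manifold with a quotient of the space
  of measurable semimetrics of finite volume.  We give a short,
  self-contained proof.  It rests on an explicit distance between
  semimetrics, built from their volume forms and the order on quadratic
  forms, which agrees with the $L^2$ distance up to dimensional
  constants.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $M$ be a closed smooth manifold of dimension $n \geq 1$, and let
$\M$ be the Fr\'echet manifold of smooth Riemannian metrics on $M$.
The $L^2$ metric, or Ebin metric, on $\M$ has a distance function $d$
that is not complete.  The purpose of this paper is to give a simple
proof of the following theorem of Clarke
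\cite[Thm.~5.17]{clarke-completion}, which describes the completion
$\overline{\M}$.

\begin{thm*}
  Write $\Mf$ for the set of measurable, positive semidefinite,
  symmetric $(0,2)$-tensor fields on $M$ of finite volume.  Call $g_0,
  g_1 \in \Mf$ equivalent, $g_0 \sim g_1$, if at almost every point
  they are either equal or both fail to be positive definite.  Then
  $\overline{\M}$ is in natural bijection with $\Mf / {\sim}$.
\end{thm*}

The bijection sends a Cauchy sequence to the almost everywhere limit of
a subsequence, disregarding the set on which the volume forms tend to
zero.  Clarke calls this \emph{$\omega$-convergence}.  We prove the
theorem in this precise form (Theorem \ref{thm:main}), and we do not
need his assumption that $M$ is orientable.

The $L^2$ metric goes back to DeWitt \cite{dewitt} and Ebin
\cite{ebin}.  Its curvature and geodesics were found by Freed and
Groisser \cite{fg} and by Gil-Medrano and Michor \cite{gmm}, and Clarke
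\cite{clarke-metric} showed that $d$ separates points.  His proof of
the theorem above, which was motivated by Teichm\"uller theory, first
completes sets of uniformly bounded and uniformly positive metrics and
then removes these bounds in several stages.

There is now a second route.  Using the completion theorem, Clarke
\cite[Thm.~3.8]{clarke-cat0} proved that $d$ is the $L^2$ norm of a
Riemannian distance on the fibers of the bundle of scalar products.
Cavallucci \cite{cavallucci} showed that this formula in turn
identifies $\overline{\M}$ with a space of $L^2$ maps into the
completed fiber; see \cite{st} for the general theory of such spaces.
Cavallucci and Su \cite[App.~B]{cs} then gave a direct argument for the
formula.  Together, these give the shortest earlier proof that we know.
It requires one to patch almost minimizing paths in the fibers into a
path of smooth metrics, to determine the completion of the fiber, and
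to approximate maps into that completion, first by nondegenerate, then
by continuous, and then by smooth sections.

Our starting point is that a completion depends on the distance only up
to constant factors.  We therefore never use the Riemannian distance of
the fiber, and we replace it by a formula that already makes sense for
degenerate tensors.  The patching is replaced by one explicit path, and
the approximation is done in one step.  Apart from linear algebra, we
use only Minkowski's inequality, the convergence theorems of
integration, and the density of smooth sections in $L^2$.  No result
about the $L^2$ metric is assumed.  The second route does give more
than the theorem, namely the exact distance and the CAT(0) property,
and we do not recover these.

The sections are arranged as follows.

Section \ref{sec:prelim} contains definitions and notation.

In Section \ref{sec:comparison}, we define the comparison distance and
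prove the estimate on which the rest depends:

\begin{prop*}
  For $g_0, g_1 \in \M$, let $q(x)$ be the largest $s \in [0,1]$ such
  that $s^{4/n} g_0(x) \leq g_1(x)$ and $s^{4/n} g_1(x) \leq g_0(x)$,
  and set
  \begin{equation*}
    \Delta(g_0, g_1) := \left( \int_M (1 - q)^2 \,
      \max \{ d\mu_{g_0}, d\mu_{g_1} \} \right)^{1/2}.
  \end{equation*}
  Then $\frac{4}{n} \Delta(g_0, g_1) \leq d(g_0, g_1) \leq
  \frac{12}{\sqrt{n}} \Delta(g_0, g_1)$.
\end{prop*}

The same formula defines a pseudometric on all of $\Mf$.  Its integrand
vanishes where the two tensors agree and where both volume forms
vanish, which accounts for the relation $\sim$.  We have not found
$\Delta$ or this estimate in the literature, but the ingredients have
precedents.  Up to a constant, $-\log q$ is Thompson's metric
\cite{thompson}.  The lower bound integrates a pointwise length
estimate, as in \cite[Thm.~2.1]{clarke-cat0}.  The upper bound uses
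Clarke's device of shrinking a metric conformally, deforming it, and
expanding it again \cite[Prop.~4.1]{clarke-completion}.  He shrinks by
a cutoff function, whereas we shrink at each point by the amount that
$q$ prescribes.

In Section \ref{sec:cauchy}, the Riesz--Fischer argument shows that
every Cauchy sequence in $\M$ has a $\Delta$-limit in $\Mf$, and that
this is its only subsequential $\omega$-limit.

In Section \ref{sec:completion}, we show that $\M$ is $\Delta$-dense in
$\Mf$ and conclude the proof.

Section \ref{sec:application} and the appendix are not needed for the
theorem.  They derive Clarke's volume estimates and a convergence
criterion from the comparison.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Manifold of Metrics}

For a scalar product $a$ and a symmetric bilinear form $h$ on $T_x M$,
put $\abs{h}_a^2 := \tr(a^{-1} h a^{-1} h)$.  This is the sum of the
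squared eigenvalues of $a^{-1} h$, so
\begin{equation}\label{eq:operator}
  \abs{h(v,v)} \leq \abs{h}_a \, a(v,v) \qquad \text{for all } v \in T_x M.
\end{equation}
A tangent vector to $\M$ at $\tilde{g}$ is a smooth symmetric
$(0,2)$-tensor field $h$, and the \emph{$L^2$ metric} is given by
\begin{equation*}
  \norm{h}_{\tilde{g}}^2 := \int_M \abs{h}_{\tilde{g}}^2 \, d\mu_{\tilde{g}},
\end{equation*}
where $\mu_{\tilde{g}}$ is the Riemannian measure.  The distance
$d(g_0, g_1)$ is the infimum of the lengths $\int_0^1 \norm{g_t'}_{g_t}
dt$ of piecewise smooth paths in $\M$ from $g_0$ to $g_1$.  (Everything
below is unchanged if piecewise $C^1$ paths are allowed.)  The
\emph{completion} $\overline{\M}$ is the set of $d$-Cauchy sequences,
with the distance $\lim_k d(g^0_k, g^1_k)$, where sequences at distance
zero are called \emph{equivalent} and are identified.

\subsection{Notation and Conventions}

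\begin{cvt}
  A reference metric $g \in \M$ is fixed throughout.  Measurability is
  meant in the sense of Lebesgue.  Nullsets, and the norm
  $\norm{\cdot}_2$ of the space $L^2$, refer to $\mu_g$.
\end{cvt}

Let $\Cx$ be the closed cone of positive semidefinite symmetric
bilinear forms on $T_x M$, and write $a \leq b$ if $b - a \in \Cx$.
For $a \in \Cx$, set
\begin{equation*}
  r(a) := \det \left( g(x)^{-1} a \right)^{1/4}.
\end{equation*}
Then $r(a) > 0$ exactly when $a$ is positive definite, $r(s^{4/n} a) =
s \, r(a)$ for $s \geq 0$, and $a \leq b$ implies $r(a) \leq r(b)$.

A \emph{semimetric} is a section $\tilde{g}$ with $\tilde{g}(x) \in
\Cx$ for all $x$.  Its \emph{deflated set} is $X_{\tilde{g}} := \{
r(\tilde{g}) = 0 \}$.  If it is measurable, its volume measure is
$\mu_{\tilde{g}} = r(\tilde{g})^2 \mu_g$.  Thus $\Mf$ consists of the
measurable semimetrics with $r(\tilde{g}) \in L^2$, and for $\tilde{g}
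\in \M$ we have
\begin{equation}\label{eq:speed}
  \norm{h}_{\tilde{g}} = \bigl\lVert \, r(\tilde{g}) \abs{h}_{\tilde{g}} \bigr\rVert_2 .
\end{equation}
As in \cite[Dfn.~4.3]{clarke-completion}, two measurable semimetrics
are equivalent under $\sim$ if their deflated sets coincide up to a
nullset and they agree a.e.\ outside these sets.  This is the relation
of the introduction.  We put $\Mfhat := \Mf / {\sim}$.

\section{An Explicit Comparison Metric}\label{sec:comparison}

\subsection{The Metric $\Delta$ and its Basic Properties}

\begin{dfn}
  For $a, b \in \Cx$, let
  \begin{align*}
    q(a,b) &:= \max \{ s \in [0,1] \mid s^{4/n} a \leq b \text{ and } s^{4/n} b \leq a \}, \\
    \delta(a,b) &:= (1 - q(a,b)) \max \{ r(a), r(b) \}.
  \end{align*}
  For $g_0, g_1 \in \Mf$, let $\Delta(g_0, g_1) := \norm{\delta(g_0, g_1)}_2$.
\end{dfn}

The set defining $q$ is a closed interval containing $0$.  The
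condition $q(a,b) \geq s$ is closed in $(a,b)$, so $\delta(g_0, g_1)$
is measurable, and it lies in $L^2$ because $r(g_0)$ and $r(g_1)$ do.

The function $q$ is symmetric and equals $1$ exactly when $a = b$.
Chaining the defining inequalities, and applying $r$ to them, gives
\begin{equation}\label{eq:q}
  q(a,c) \geq q(a,b) \, q(b,c) \qquad \text{and} \qquad r(b) \geq q(a,b) \, r(a).
\end{equation}
If $a$ and $b$ are positive definite and $\lambda_1, \dots, \lambda_n$
are the eigenvalues of $a^{-1} b$, then
\begin{equation}\label{eq:thompson}
  \frac{4}{n} \log \frac{1}{q(a,b)}
  = \max_{v \neq 0} \abs{\log \frac{b(v,v)}{a(v,v)}}
  = \max_i \abs{\log \lambda_i}.
\end{equation}
In particular, $q$ is positive and continuous on pairs of positive
definite forms, also as $x$ varies.

\begin{lem}\label{lem:metric}
  The function $\delta$ is a pseudometric on $\Cx$, and
  \begin{equation}\label{eq:r}
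    \abs{r(a) - r(b)} \leq \delta(a,b) \leq \max \{ r(a), r(b) \}.
  \end{equation}
  The function $\Delta$ is a pseudometric on $\Mf$, and $\Delta(g_0,
  g_1) = 0$ if and only if $g_0 \sim g_1$.
\end{lem}
\begin{proof}
  By \eqref{eq:q},
  \begin{equation*}
    (1 - q(a,c)) \, r(a) \leq (1 - q(a,b)) \, r(a) + (1 - q(b,c)) \, q(a,b) \, r(a)
    \leq \delta(a,b) + \delta(b,c).
  \end{equation*}
  Exchanging $a$ and $c$ gives the triangle inequality for $\delta$,
  and hence for $\Delta$.  Also $r(a) - r(b) \leq (1 - q(a,b)) \, r(a)$
  by \eqref{eq:q}, which gives \eqref{eq:r}.  Finally, $\delta(a,b) =
  0$ if and only if $a = b$ or $r(a) = r(b) = 0$.
\end{proof}

\subsection{The Comparison of $d$ and $\Delta$}

\begin{prop}\label{prop:comparison}
  For all $g_0, g_1 \in \M$,
  \begin{equation*}
    \frac{4}{n} \, \Delta(g_0, g_1) \leq d(g_0, g_1) \leq
    \frac{12}{\sqrt{n}} \, \Delta(g_0, g_1).
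  \end{equation*}
  In particular, $d$ is a metric on $\M$.
\end{prop}
\begin{proof}
  We start with the lower bound.  Let $g_t$, $t \in [0,1]$, be a path
  from $g_0$ to $g_1$.  Fix $x \in M$, and put $a_t := g_t(x)$ and
  $u(t) := \frac{n}{4} \int_0^t \abs{a_s'}_{a_s} ds$.  By
  \eqref{eq:operator}, we have $\abs{\frac{d}{dt} \log a_t(v,v)} \leq
  \abs{a_t'}_{a_t}$ for $v \neq 0$, so $q(a_0, a_t) \geq e^{-u(t)}$ by
  \eqref{eq:thompson}.  (This is the usual length estimate for
  Thompson's metric; cf.~\cite{nussbaum}.)  Then $r(a_t) \geq e^{-u(t)}
  r(a_0)$ by \eqref{eq:q}, and therefore
  \begin{equation*}
    \frac{n}{4} \int_0^1 r(a_t) \abs{a_t'}_{a_t} dt
    \geq r(a_0) \int_0^1 e^{-u} u' \, dt
    = \bigl( 1 - e^{-u(1)} \bigr) \, r(a_0)
    \geq (1 - q(a_0, a_1)) \, r(a_0).
  \end{equation*}
  Reversing the path gives the same bound with $r(a_1)$ on the right,
  so the left side is at least $\delta(a_0, a_1)$.  Now take $L^2$
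  norms in $x$.  Minkowski's integral inequality and \eqref{eq:speed}
  yield $\Delta(g_0, g_1) \leq \frac{n}{4} \int_0^1 \norm{g_t'}_{g_t}
  dt$, as required.

  For the upper bound, write $q := q(g_0, g_1)$ and $R := \max \{
  r(g_0), r(g_1) \}$.  Given a smooth function $\varphi : M \to (0,1]$,
  we travel along
  \begin{equation*}
    g_0 \longrightarrow \varphi^{4/n} g_0 \longrightarrow
    \varphi^{4/n} g_1 \longrightarrow g_1 .
  \end{equation*}
  For the first and last pieces, take $\gamma_t := w_t^{4/n} g_i$ with
  $w_t := 1 - t + t \varphi$ and $i = 0, 1$.  Here
  \begin{equation*}
    \abs{\gamma_t'}_{\gamma_t} = \frac{4}{\sqrt{n}} \, \frac{1 - \varphi}{w_t},
    \qquad r(\gamma_t) = w_t \, r(g_i) \leq w_t R.
  \end{equation*}
  For the middle piece, let $B := g_0^{-1} g_1$, which is self-adjoint
  for $g_0$ and has positive eigenvalues.  Its logarithm $A := \int_0^1
  (B - I)(I + s(B - I))^{-1} ds$ is a smooth section of
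  $\operatorname{End}(TM)$.  Take $\gamma_t := \varphi^{4/n} g_0(e^{tA}
  \cdot, \cdot)$.  Then $\gamma_t^{-1} \gamma_t' = A$, so by
  \eqref{eq:thompson},
  \begin{equation*}
    \abs{\gamma_t'}_{\gamma_t} = \sqrt{\tr A^2} \leq \frac{4}{\sqrt{n}} \log \frac{1}{q},
    \qquad r(\gamma_t) = \varphi \, r(g_0)^{1-t} r(g_1)^t \leq \varphi R.
  \end{equation*}
  Computing the three lengths with \eqref{eq:speed}, we get
  \begin{equation*}
    d(g_0, g_1) \leq \frac{4}{\sqrt{n}} \Bigl( 2 \norm{(1 - \varphi) R}_2
    + \norm{\varphi \log(1/q) R}_2 \Bigr).
  \end{equation*}
  The function $q : M \to (0,1]$ is continuous, so we may let $\varphi$
  tend to $q$ uniformly.  Since $q \log(1/q) \leq 1 - q$, the limit of
  the right side is at most $\frac{12}{\sqrt{n}} \norm{(1 - q) R}_2 =
  \frac{12}{\sqrt{n}} \Delta(g_0, g_1)$.
\end{proof}

No further paths in $\M$ will be needed.

\section{Cauchy Sequences and $\omega$-Convergence}\label{sec:cauchy}

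We first recall Clarke's notion of convergence
\cite[Dfn.~4.4]{clarke-completion}.

\begin{dfn}\label{dfn:omega}
  The \emph{deflated set} of a sequence $\{g_k\}$ in $\M$ is
  $D_{\{g_k\}} := \{ x \mid \inf_k r(g_k(x)) = 0 \}$.  The sequence
  \emph{$\omega$-converges} to the class $[g_\infty]$ of a measurable
  semimetric if
  \begin{enumerate}
  \item $\sum_k d(g_k, g_{k+1}) < \infty$, so that in particular
    $\{g_k\}$ is $d$-Cauchy,
  \item $X_{g_\infty} = D_{\{g_k\}}$ up to a nullset, and
  \item $g_k \to g_\infty$ a.e.\ on $M \setminus D_{\{g_k\}}$.
  \end{enumerate}
  A $d$-Cauchy sequence \emph{$\omega$-subconverges} to $[g_\infty]$ if
  one of its subsequences $\omega$-converges to $[g_\infty]$.
\end{dfn}

If conditions (2) and (3) hold for $g_\infty$, then they hold for
another measurable semimetric exactly when it is equivalent to
$g_\infty$.  So the definition is independent of the representative,
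and a sequence $\omega$-converges to at most one class.

\subsection{Existence of the $\omega$-Limit}

As in \cite[\S 4.1]{clarke-completion}, we treat a single point first
and then sum the pointwise distances.

\begin{lem}\label{lem:pointwise}
  Let $\{a_k\}$ be a $\delta$-Cauchy sequence of positive definite
  forms in $\Cx$.  Then one of the following holds:
  \begin{enumerate}
  \item $\inf_k r(a_k) = 0$ and $\delta(a_k, 0) \to 0$;
  \item $\inf_k r(a_k) > 0$, the forms $a_k$ converge to a positive
    definite form $a$, and $\delta(a_k, a) \to 0$.
  \end{enumerate}
\end{lem}
\begin{proof}
  By \eqref{eq:r}, the positive numbers $r(a_k)$ converge.  If their
  infimum is $0$, then so is their limit, and $\delta(a_k, 0) \leq
  r(a_k) \to 0$.  Otherwise the definition of $\delta$ forces $q(a_k,
  a_l) \to 1$ as $k, l \to \infty$.  By \eqref{eq:thompson}, $\log
  a_k(v,v)$ is then a Cauchy sequence for every $v \neq 0$.  By
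  polarization, $a_k$ converges to a positive definite form $a$, and
  $\delta(a_k, a) \to 0$ by the continuity of $q$ and $r$.
\end{proof}

\begin{thm}\label{thm:existence}
  Let $\{g_k\}_{k \geq 1}$ be a sequence in $\M$ with $\sum_k d(g_k,
  g_{k+1}) < \infty$.  Then there is $g_\infty \in \Mf$ such that
  $\Delta(g_k, g_\infty) \to 0$ and $\{g_k\}$ $\omega$-converges to
  $[g_\infty]$.
\end{thm}
\begin{proof}
  Let $S_k := \sum_{l \geq k} \delta(g_l, g_{l+1})$.  By monotone
  convergence and Proposition \ref{prop:comparison},
  \begin{equation*}
    \norm{S_k}_2 \leq \sum_{l \geq k} \Delta(g_l, g_{l+1})
    \leq \frac{n}{4} \sum_{l \geq k} d(g_l, g_{l+1}) \longrightarrow 0.
  \end{equation*}
  In particular $S_1 < \infty$ a.e., and wherever this holds,
  $\{g_k(x)\}$ is $\delta$-Cauchy.  Using Lemma \ref{lem:pointwise},
  define $g_\infty := \lim_k g_k$ on the measurable set $\{ S_1 <
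  \infty \} \setminus D_{\{g_k\}}$, and $g_\infty := 0$ elsewhere.
  This is a measurable semimetric, and by the lemma it satisfies (2)
  and (3) of Definition \ref{dfn:omega}.  The lemma also gives
  \begin{equation*}
    \delta(g_k, g_\infty) = \lim_{l \to \infty} \delta(g_k, g_l) \leq S_k \quad \text{a.e.}
  \end{equation*}
  Hence $r(g_\infty) \leq r(g_1) + S_1$ a.e.\ by \eqref{eq:r}, so
  $g_\infty \in \Mf$, and $\Delta(g_k, g_\infty) \leq \norm{S_k}_2 \to
  0$.
\end{proof}

\subsection{Uniqueness of the $\omega$-Limit}

\begin{thm}\label{thm:uniqueness}
  Every $d$-Cauchy sequence in $\M$ has a $\Delta$-limit $g_\infty \in
  \Mf$.  It $\omega$-subconverges to $[g_\infty]$ and to no other
  class.  Two $d$-Cauchy sequences are equivalent if and only if they
  $\omega$-subconverge to the same class.
\end{thm}
\begin{proof}
  A $d$-Cauchy sequence has subsequences satisfying (1) of Definition
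  \ref{dfn:omega}.  By Theorem \ref{thm:existence}, each of these
  $\omega$-converges to the class of its $\Delta$-limit.  The whole
  sequence is $\Delta$-Cauchy by Proposition \ref{prop:comparison}, so
  it has the same $\Delta$-limit as any of these subsequences, and this
  limit is unique up to $\sim$ by Lemma \ref{lem:metric}.  This proves
  the first two claims.  For the third, Proposition
  \ref{prop:comparison} shows that $d(g^0_k, g^1_k) \to 0$ if and only
  if $\Delta(g^0_k, g^1_k) \to 0$, which holds if and only if the two
  $\Delta$-limits are equivalent.
\end{proof}

\section{The Completion of $\M$}\label{sec:completion}

\subsection{Approximation by Smooth Metrics}

It remains to show that every element of $\Mf$ occurs as a limit.  We
approximate its conformal class and its volume form separately; a
related conformal rescaling appears in
\cite[Thm.~5.14]{clarke-completion}.  We use the standard fact that an
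$L^2$ section of a Euclidean vector bundle over $M$ is the limit, both
in $L^2$ and a.e., of a sequence of smooth sections.

\begin{thm}\label{thm:density}
  For every $\tilde{g} \in \Mf$, there is a sequence $\{g_k\}$ in $\M$
  with $\Delta(g_k, \tilde{g}) \to 0$.
\end{thm}
\begin{proof}
  The semimetric $h := \tilde{g} / (1 + \tr(g^{-1} \tilde{g}))$ is
  bounded.  So $h = g(B \cdot, B \cdot)$, where $B := (g^{-1} h)^{1/2}$
  is a bounded measurable section of $\operatorname{End}(TM)$.  Choose
  smooth sections $B_k \to B$ a.e., and smooth functions $\sigma_k \to
  r(\tilde{g})$ in $L^2$ and a.e.  Put
  \begin{equation*}
    h_k := g(B_k \cdot, B_k \cdot) + \frac{1}{k} \, g, \qquad
    \rho_k := \sqrt{\sigma_k^2 + k^{-2}}, \qquad
    g_k := \left( \frac{\rho_k}{r(h_k)} \right)^{4/n} h_k .
  \end{equation*}
  Then $h_k, g_k \in \M$ and $r(g_k) = \rho_k$.  Since $\abs{\rho_k -
  r(\tilde{g})} \leq \abs{\sigma_k - r(\tilde{g})} + 1/k$, we have
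  $r(g_k) \to r(\tilde{g})$ in $L^2$ and a.e.  At a.e.\ point outside
  $X_{\tilde{g}}$, therefore, $g_k$ converges to $(r(\tilde{g}) /
  r(h))^{4/n} h = \tilde{g}$, and so $q(g_k, \tilde{g}) \to 1$.  Now
  \begin{equation}\label{eq:split}
    \delta(g_k, \tilde{g}) \leq (1 - q(g_k, \tilde{g})) \, r(\tilde{g})
    + \abs{r(g_k) - r(\tilde{g})}.
  \end{equation}
  The first term on the right vanishes on $X_{\tilde{g}}$, tends to $0$
  a.e.\ elsewhere, and is dominated by $r(\tilde{g}) \in L^2$.  Thus
  both terms tend to $0$ in $L^2$.
\end{proof}

\subsection{The Proof of the Main Result}

We can now give the full statement of Clarke's theorem.  Only the last
inequality is not part of \cite[Thm.~5.17]{clarke-completion}.

\begin{thm}\label{thm:main}
  All representatives of a point of $\overline{\M}$
  $\omega$-subconverge to one and the same class in $\Mfhat$, and to no
  other.  The resulting map $\Omega : \overline{\M} \to \Mfhat$ is a
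  bijection.  It is an isometry for the metric
  \begin{equation*}
    \bar{d}([g_0], [g_1]) := \lim_{k \to \infty} d(g^0_k, g^1_k),
  \end{equation*}
  which does not depend on the choice of sequences $\{g^i_k\}$ in $\M$
  that $\omega$-subconverge to $[g_i]$.  Moreover,
  \begin{equation}\label{eq:final}
    \frac{4}{n} \, \Delta(g_0, g_1) \leq \bar{d}([g_0], [g_1]) \leq
    \frac{12}{\sqrt{n}} \, \Delta(g_0, g_1) \qquad \text{for all } g_0, g_1 \in \Mf.
  \end{equation}
\end{thm}
\begin{proof}
  By Theorem \ref{thm:uniqueness}, $\Omega$ is well defined and
  injective, and it sends a Cauchy sequence to the class of its
  $\Delta$-limit.  Given $\tilde{g} \in \Mf$, the sequence of Theorem
  \ref{thm:density} is $d$-Cauchy by Proposition \ref{prop:comparison},
  and $\Omega$ sends it to $[\tilde{g}]$.  So $\Omega$ is surjective.
  The sequences that $\omega$-subconverge to $[g_i]$ are exactly the
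  representatives of $\Omega^{-1}([g_i])$.  Hence $\bar{d}$ is the
  metric of $\overline{\M}$ transported by $\Omega$.  Passing to the
  limit in Proposition \ref{prop:comparison} gives \eqref{eq:final}.
\end{proof}

\section{Application to Volume Estimates}\label{sec:application}

Clarke's proof relies on two estimates that relate distance to volume,
\cite[Lemma~2.3 and Prop.~4.1]{clarke-completion}, which he extended to
$\Mf$ in \cite[\S 2]{clarke-topology}.  Up to the values of the
constants, both follow from \eqref{eq:final}.

\begin{cor}
  Let $g_0, g_1 \in \Mf$, let $E := \{ g_0 \neq g_1 \}$, and let $Y
  \subseteq M$ be measurable.  Then
  \begin{equation*}
    \frac{4}{n} \abs{\sqrt{\Vol(Y, g_0)} - \sqrt{\Vol(Y, g_1)}}
    \leq \bar{d}([g_0], [g_1])
    \leq \frac{12}{\sqrt{n}} \sqrt{\Vol(E, g_0) + \Vol(E, g_1)}.
  \end{equation*}
\end{cor}
\begin{proof}
  The number $\sqrt{\Vol(Y, g_i)}$ is the $L^2$ norm of $r(g_i)$ over
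  $Y$, and $\delta(g_0, g_1)$ vanishes outside $E$.  Now combine
  \eqref{eq:r} with \eqref{eq:final}.
\end{proof}

\section*{Appendix. A Comparison of the Notions of Convergence}

The notions of convergence used above are related as follows.  For
smooth limits, a criterion like (3) was given in \cite[\S
4]{clarke-topology}.

\begin{prop*}
  For $g_k, \tilde{g} \in \Mf$, the following are equivalent:
  \begin{enumerate}
  \item $\bar{d}([g_k], [\tilde{g}]) \to 0$;
  \item $\Delta(g_k, \tilde{g}) \to 0$;
  \item $r(g_k) \to r(\tilde{g})$ in $L^2$, and $g_k \to \tilde{g}$ in
    measure on $M \setminus X_{\tilde{g}}$.
  \end{enumerate}
  If all $g_k$ lie in $\M$, these hold if and only if $\{g_k\}$
  $\omega$-subconverges to $[\tilde{g}]$.
\end{prop*}
\begin{proof}
  The equivalence of (1) and (2) follows from \eqref{eq:final}, and the
  last claim from Proposition \ref{prop:comparison} and Theorem
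  \ref{thm:uniqueness}.  For the rest, it suffices to find in each
  subsequence a further subsequence along which the conclusion holds.

  Assume (2).  Then $r(g_k) \to r(\tilde{g})$ in $L^2$ by \eqref{eq:r},
  and we may assume $\delta(g_k, \tilde{g}) \to 0$ a.e.  At a.e.\ point
  outside $X_{\tilde{g}}$, this gives $q_k := q(g_k, \tilde{g}) \to 1$.
  For large $k$ we then have $q_k^{4/n} \tilde{g} \leq g_k \leq
  q_k^{-4/n} \tilde{g}$ at that point, so $g_k \to \tilde{g}$ there.

  Assume (3).  We may assume $g_k \to \tilde{g}$ a.e.\ outside
  $X_{\tilde{g}}$, and then \eqref{eq:split} and dominated convergence
  give (2).
\end{proof}

\end{document}
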